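\documentclass[a4paper, 12pt]{amsart}
\usepackage{amssymb, amsmath}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Cu}{C^*_u}
\newcommand{\Huf}{H^{\mathrm{uf}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\asdim}{asdim}

\title{Real rank of uniform Roe algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L05, 46L80, 51F30}
\keywords{Uniform Roe algebra; real rank; property A; asymptotic dimension; uniformly finite homology}

\begin{document}

\begin{abstract}
We determine the real rank of every nuclear uniform Roe algebra. We prove that it is at
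most one, and that it is zero if and only if the inclusion of every subspace induces an
injection in $K_1$. In asymptotic dimension at most two, this is a condition on uniformly
finite homology. We deduce that every space of asymptotic dimension at most one has a
uniform Roe algebra of real rank zero, which for $\ZZ$ answers a question of Li and
Willett. We also show that a hyperbolic group has this property exactly when it is
virtually free. An example shows that real rank zero can occur in asymptotic dimension
two.
\end{abstract}

\maketitle

\section{Introduction}
The uniform Roe algebra $\Cu(X)$ encodes the large-scale geometry of a metric space $X$,
and its noncommutative dimensions are expected to reflect the asymptotic dimension of
$X$. Its nuclear dimension is at most $\asdim X$ \cite{WZ}, and it has stable rank one
exactly when $\asdim X = 0$ \cite{LW}. The real rank has proved harder to pin down. In
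this paper we compute it whenever $X$ has Yu's property~A, that is, whenever $\Cu(X)$ is
nuclear. This covers all spaces of finite asymptotic dimension and all countable exact
groups.

A unital $C^*$-algebra has \emph{real rank at most $n$} if every self-adjoint
$(n+1)$-tuple can be approximated by self-adjoint tuples $(t_0,\dots,t_n)$ with $\sum_j
t_j^2$ invertible \cite{BP}. The closest earlier work is that of Li and Willett
\cite{LW}. Their results give real rank zero for $\Cu(X)$ when $\asdim X = 0$, and they
showed by a $K$-theoretic argument that it fails for $\ZZ^2$. They left open the problem
of deciding which uniform Roe algebras have real rank zero, and asked in particular about
$\Cu(\ZZ)$. We know of no earlier proof of real rank zero for a space of positive
asymptotic dimension.

Our strategy comes from the work of Pask, Sierakowski and Sims on higher rank graphs
\cite{PSS} (see \cite{Pask} for later work in that setting). A $C^*$-algebra $A$ is
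\emph{$K_0$-liftable} if $K_1(I) \to K_1(A)$ is injective for every ideal $I$. Pasnicu
and R{\o}rdam proved that a separable purely infinite $C^*$-algebra has real rank zero if
and only if it is $K_0$-liftable and has topological dimension zero \cite{PR}. The idea
of \cite{PSS} is to identify $K_1$ with a first homology group, compatibly with ideals.
Real rank zero then becomes the question of whether a $1$-cycle in a subobject can bound
in the whole object without bounding in the subobject. We carry this out for metric
spaces, with subspaces in place of saturated hereditary sets. The theorem of Pasnicu and
R{\o}rdam is not available, because $\Cu(X)$ contains the compact operators and so is
never purely infinite. Most of our work goes into replacing it.

The replacement rests on two consequences of property~A, which we develop in
Section~\ref{sec:rr1}. First, after a small perturbation, a self-adjoint operator
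vanishes on $\ell^2(Y)$ for some subset $Y$ and is bounded below far from $Y$. So
$\ell^2(Y)$ is spare room, located where the operator fails to be invertible. Second, any
neighbourhood of $Y$ can be cut into bounded, widely separated cells by removing a set
that is thin enough to be moved into $Y$. On the cells we can use finite-dimensional
linear algebra, and what is left fits into the spare room. This already shows that the
real rank is at most one (Theorem~\ref{thm:rr1}).

In Section~\ref{sec:rr0} we prove that $\Cu(X)$ has real rank zero if and only if it is
$K_0$-liftable, and that this need only be tested on subspaces of $X$
(Theorem~\ref{thm:rr0}). Here $K$-theory provides an invertible perturbation in a large
matrix algebra, and the cells allow us to discard the extra rows and columns.

We then turn the criterion into geometry in Section~\ref{sec:low}. It always holds when
$\asdim X \le 1$ (Theorem~\ref{thm:asdim1}), so the answer to the question about $\ZZ$ is
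yes. When $\asdim X \le 2$, a theorem of B\"onicke, Dell'Aiera, Gabe and Willett
\cite{BDGW} translates it into uniformly finite homology (Theorem~\ref{thm:homology}).
This settles the problem for hyperbolic groups (Corollary~\ref{cor:hyperbolic}). One
might now guess that real rank zero is equivalent to $\asdim X \le 1$. In
Section~\ref{sec:examples} we show that it is not, by rewiring some edges of $\ZZ^2$. We
obtain no sufficient condition for spaces without property~A, and we prove the
homological form of the criterion only in asymptotic dimension at most two.

\section{Preliminaries and notation}\label{sec:prelims}
By a \emph{space} we mean a metric space $X$ of bounded geometry: $\sup_x |B(x,r)| <
\infty$ for every $r$, where $B(x,r)$ is the closed ball. We put $N_r(Y) := \bigcup_{y
\in Y} B(y,r)$, and we write $\partial_r E$ for the set of $x$ such that $B(x,r)$ meets
both $E$ and $X \setminus E$. A family of sets is \emph{$R$-disjoint} if points in
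distinct members are more than $R$ apart, and \emph{uniformly bounded} if the diameters
of its members are bounded. A map $\iota$ between subsets of $X$ has \emph{bounded
displacement} if $\sup_x d(x,\iota(x)) < \infty$.

We have $\asdim X \le n$ if for every $R$ there is a partition of $X$ that is a union of
$n+1$ uniformly bounded $R$-disjoint families. The space $X$ has \emph{property~A} if for
all $R, \eta > 0$ there are $S > 0$ and probability measures $\mu_x$ supported in
$B(x,S)$ such that $\|\mu_x - \mu_y\|_1 \le \eta$ whenever $d(x,y) \le R$. Finite
asymptotic dimension implies property~A \cite{HR}.

An operator $a$ on $\ell^2(X)$ has \emph{propagation at most $R$} if $\langle
a\delta_y,\delta_x\rangle = 0$ whenever $d(x,y) > R$. The \emph{uniform Roe algebra}
$\Cu(X)$ is the norm closure of the bounded operators of finite propagation. It is
nuclear if and only if $X$ has property~A \cite[Theorem~5.5.7]{BO}. We identify
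$M_m(\Cu(X))$ with $\Cu(X \times \{1,\dots,m\})$, and $X$ with $X \times \{1\}$. Passing
from $X$ to $X \times \{1,\dots,m\}$ preserves property~A and asymptotic dimension.

For $Y \subseteq X$, let $1_Y$ be the projection onto $\ell^2(Y)$, so that $\Cu(Y) = 1_Y
\Cu(X) 1_Y$. Each $N_r(Y)$ is a finite union of sets that inject into $Y$ with bounded
displacement. So the ideal generated by $1_Y$ is
\[
I_Y = \overline{\textstyle\bigcup_r \Cu(N_r(Y))}.
\]
The inclusion of a full hereditary subalgebra induces an isomorphism in $K$-theory
\cite{Br}. This applies to $\Cu(Y) \subseteq I_Y$, and to $\Cu(Y) \subseteq \Cu(Y')$
whenever $Y \subseteq Y' \subseteq N_r(Y)$.

If $\Cc$ is a uniformly bounded family of disjoint sets, we call
\[
F_\Cc := \prod_{C \in \Cc} B(\ell^2(C)) \subseteq \Cu(X)
\]
a \emph{block algebra}. It is closed under Borel functional calculus, its elements have
polar decompositions with unitary part, and its group of invertibles is connected. If
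$\Cc$ is $R$-disjoint, $e$ is the unit of $F_\Cc$ and $a$ has propagation at most $R$,
then $eae \in F_\Cc$.

\section{Real rank at most one}\label{sec:rr1}
In this section we establish the general upper bound, together with the geometric tools
that we will use again for real rank zero.

\begin{thm}\label{thm:rr1}
Let $X$ be a space with property~A. Then $\Cu(X)$ has real rank at most one.
\end{thm}

The proof needs five lemmas. The first is a standard reformulation of property~A (compare
\cite{BNSWW}).

\begin{lemma}\label{lem:weights}
Let $X$ have property~A, and let $R,\eta > 0$. There are $S > 0$ and weights $\nu(E) \ge
0$, indexed by the nonempty sets $E \subseteq X$ of diameter at most $S$, such that for
all $x \in X$,
\[
\sum_{E :\, x \in E} \nu(E) = 1 \qquad\text{and}\qquad \sum_{E :\, x \in \partial_R E} \nu(E) \le \eta.
\]
\end{lemma}
\begin{proof}
Choose measures $\mu_x$ for the parameters $R$ and $\eta/\sup_x|B(x,R)|$. The sets
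$E_{z,t} := \{x : \mu_x(z) > t\}$, for $z \in X$ and $t > 0$, are uniformly bounded. Let
$\nu(E)$ be the sum over $z$ of the Lebesgue measure of $\{t > 0 : E_{z,t} = E\}$. The
sets containing $x$ have total weight $\sum_z \mu_x(z) = 1$, and those containing exactly
one of $x$ and $y$ have total weight $\|\mu_x - \mu_y\|_1$. If $x \in \partial_R E$, then
$E$ contains exactly one of $x$ and $y$ for some $y \in B(x,R)$. Summing over $y$ gives
the second estimate.
\end{proof}

The next lemma produces the cells. The greedy construction is the one used in
\cite{BNSWW} to prove the metric sparsification property of \cite{CTWY}. We keep track of
where the discarded points can be put.

\begin{lemma}\label{lem:walls}
Let $X$ have property~A, let $Y,Z \subseteq X$ satisfy $Z \subseteq N_T(Y)$ for some $T$,
and let $R > 0$. There are a set $W \subseteq Z$, a uniformly bounded $R$-disjoint
partition $\Cc$ of $Z \setminus W$, and an injection $\iota : W \to Y$ of bounded
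displacement.
\end{lemma}
\begin{proof}
Let $K := \sup_x |B(x,T)|$, and apply Lemma~\ref{lem:weights} with $\eta = 1/K$. If $F
\subseteq Z$ is finite and nonempty, then
\[
K\sum_E \nu(E)\,|F \cap \partial_R E| \le |F| = \sum_E \nu(E)\,|F \cap E|.
\]
So some $E$ meets $F$ and satisfies $K|F \cap \partial_R E| \le |F \cap E|$. Put $F \cap
E$ into $\Cc$, and put the points of $(F \cap \partial_R E) \setminus E$ into $W$. Assign
to these points $w$ pairwise disjoint $K$-element sets $P_w \subseteq F \cap E$. Now
delete $E \cup \partial_R E$ from $F$ and repeat. The result is a partition of $F$ into a
set $W$ and an $R$-disjoint family of sets of diameter at most $S$, together with
pairwise disjoint $K$-element sets $P_w \subseteq F \cap B(w,S+R)$ for $w \in W$.

Do this for each term of a sequence of finite sets increasing to $Z$. Each point of $Z$
receives either a member of $\Cc$ or a set $P_w$, and there are finitely many
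possibilities for each point. By a diagonal argument we obtain the same data for $Z$
itself.

Let $W' \subseteq W$ be finite. Each of the $K|W'|$ points of $\bigcup_{w \in W'} P_w$ is
within $T$ of a point of $Y$, and each point of $Y$ is within $T$ of at most $K$ of them.
So $|Y \cap N_{S+R+T}(W')| \ge |W'|$. Hall's marriage theorem for locally finite graphs
now provides $\iota$.
\end{proof}

We now make the spare room. The first step of the proof is a localisation of lower norms,
as in \cite{SW}.

\begin{lemma}\label{lem:room}
Let $X$ have property~A, let $h_1,\dots,h_n \in \Cu(X)$ be self-adjoint with finite
propagation, and let $\eps > 0$. There are a unitary $u \in \Cu(X)$, a set $Y \subseteq
X$, a number $T$ and self-adjoint elements $k_j \in \Cu(X \setminus Y)$ such that $\|u^*
h_j u - k_j\| \le 4\eps$ for all $j$, and
\begin{equation}\label{eq:below}
\sum_j \|k_j\xi\|^2 \ge \eps^2\|\xi\|^2 \quad\text{ for all } \xi \in \ell^2(X \setminus N_T(Y)).
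\end{equation}
\end{lemma}
\begin{proof}
Let $h : \ell^2(X) \to \ell^2(X)^n$ be the column with entries $h_j$, and let $R$ bound
their propagation. Apply Lemma~\ref{lem:weights} with $\eta$ so small that
$\|h\|\sqrt{\eta} \le \eps$. The operator
\[
h1_E - 1_E h = (1 - 1_E)h1_E - 1_E h(1 - 1_E)
\]
has norm at most $\|h\|$ and vanishes on $\ell^2(X \setminus \partial_R E)$. So if
$\|h\xi\| < \eps\|\xi\|$, then Minkowski's inequality gives
\[
\Big(\sum_E \nu(E)\|h1_E\xi\|^2\Big)^{1/2} \le \|h\xi\| + \|h\|\sqrt{\eta}\,\|\xi\|
    < 2\eps\Big(\sum_E \nu(E)\|1_E\xi\|^2\Big)^{1/2}.
\]
Hence
\begin{equation}\label{eq:local}
\|h1_E\xi\| < 2\eps\|1_E\xi\| \quad\text{ for some $E$ of diameter at most $S$.}
\end{equation}

Choose a maximal family of unit vectors $\xi_i$ such that $\|h\xi_i\| < 2\eps$ and the
supports $E_i$ of the $\xi_i$ are $2R$-disjoint and have diameter at most $S$. Pick $y_i
\in E_i$, and let $Y$ be the set of all $y_i$. Choose a unitary $u$ that preserves each
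$\ell^2(E_i)$, is the identity off $\bigcup_i E_i$, and satisfies $u\delta_{y_i} =
\xi_i$. The vectors $h\xi_i$ have disjoint supports, so $\|h_j u 1_Y\| \le 2\eps$.
Therefore $k_j := 1_{X \setminus Y}u^* h_j u 1_{X \setminus Y}$ is within $4\eps$ of $u^*
h_j u$.

Let $T := S + 2R$, and suppose that $\xi$ is supported outside $N_T(Y)$. Its support is
more than $2R$ from every $E_i$, so $k_j\xi = h_j\xi$. If \eqref{eq:below} failed for
$\xi$, then \eqref{eq:local} would give a vector that could be added to our family.
\end{proof}

The remaining two lemmas are operator theoretic. The first converts the problem for a
pair of self-adjoint elements into a problem about one invertible element.

\begin{lemma}\label{lem:diss}
Let $t$ be a self-adjoint operator and $b$ a positive operator. Then $t + ib$ is
invertible if and only if $t^2 + b$ is invertible.
\end{lemma}
\begin{proof}
Let $\xi_n$ be unit vectors. If $(t \pm ib)\xi_n \to 0$, then taking imaginary parts of
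inner products gives $\langle b\xi_n,\xi_n\rangle \to 0$. So $b\xi_n \to 0$ and $t\xi_n
\to 0$. Hence if $t^2 + b$ is invertible, then $t + ib$ and its adjoint are bounded
below. Conversely, if $\langle (t^2 + b)\xi_n,\xi_n\rangle \to 0$, then $(t + ib)\xi_n
\to 0$.
\end{proof}

\begin{lemma}\label{lem:cayley}
Let $X$ be a space, $a \in \Cu(X)$ and $\eps > 0$, and let $F \subseteq \Cu(X)$ be a
block algebra with unit $e$. Suppose that $a + i\eps e$ has an inverse $g$, and that the
distance from $ege$ to $F$ is less than $1/(4\eps)$. Then there is a self-adjoint $x \in
F$ such that $\|x\| \le 4\eps$ and $a + x$ is invertible.
\end{lemma}
\begin{proof}
Let $U := e - 2i\eps\, ege$, and choose $U_0 \in F$ with $\|U - U_0\| < 1/2$. Write $U_0
= V_0|U_0|$ with $V_0$ unitary in $F$. Then $U_0 + V_0 = V_0(|U_0| + e)$ has an inverse
in $F$ of norm at most one. Borel functional calculus applied to $-V_0$ gives a unitary
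$V \in F$ such that $\|V + V_0\| \le 1/2$ and the spectrum of $V$ misses
$\{\exp(i\theta) : |\theta| < 1/2\}$. Since $\|(V - U) + (U_0 + V_0)\| < 1$, the element
$V - U$ is invertible in $e\Cu(X)e$.

Define $x := i\eps(V + e)(V - e)^{-1} \in F$. Then $x$ is self-adjoint, $\|x\| \le
\eps\cot(1/4) \le 4\eps$, and $x - i\eps e = 2i\eps(V - e)^{-1}$. We have
\[
a + x = \big(1 + (x - i\eps e)g\big)(a + i\eps e).
\]
The first factor is triangular with respect to $e$. Its diagonal entries are $1 - e$ and
\[
e + 2i\eps(V - e)^{-1}ege = (V - e)^{-1}(V - U),
\]
so it is invertible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rr1}]
Fix self-adjoint $h_1,h_2$ of finite propagation and $\eps > 0$, and take $u$, $Y$, $T$,
$k_1$ and $k_2$ from Lemma~\ref{lem:room}. Let $Z := N_T(Y) \setminus Y$. By
\eqref{eq:below}, $k_1^2 + k_2^2 + \eps 1_Z$ is invertible in $\Cu(X \setminus Y)$. So by
Lemma~\ref{lem:diss}, $k_1 + i(k_2^2 + \eps 1_Z)$ has an inverse $g$ in that algebra.
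Choose $R$ so that $g$ is at distance less than $1/(4\eps)$ from an operator of
propagation at most $R$, and take $W$, $\Cc$ and $\iota$ from Lemma~\ref{lem:walls}.

Apply Lemma~\ref{lem:cayley} in $\Cu(X \setminus Y)$ to $a := k_1 + i(k_2^2 + \eps 1_W)$
and $F_\Cc$, whose unit is $1_{Z \setminus W}$. Using Lemma~\ref{lem:diss} again, we
obtain a self-adjoint $x \in F_\Cc$ with $\|x\| \le 4\eps$ such that
\begin{equation}\label{eq:triple}
(k_1 + x)^2 + k_2^2 + \eps 1_W \quad\text{ is invertible in } \Cu(X \setminus Y).
\end{equation}
Let $s \in \Cu(X)$ be the partial isometry with $s^*s = 1_W$ and $s\delta_w =
\delta_{\iota(w)}$ for $w \in W$. Define
\[
t_1 := k_1 + x + \eps 1_Y \qquad\text{and}\qquad t_2 := k_2 + \eps(s + s^*).
\]
Suppose that $\xi_n$ are unit vectors with $t_1\xi_n \to 0$ and $t_2\xi_n \to 0$. The
first condition gives $1_Y\xi_n \to 0$ and $(k_1 + x)\xi_n \to 0$, and so $s^*\xi_n \to
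0$. Since $1_Y t_2 = \eps s$, the second gives $1_W\xi_n \to 0$, and then $k_2\xi_n \to
0$. This contradicts \eqref{eq:triple}. So $t_1^2 + t_2^2$ is invertible, and $\|ut_ju^*
- h_j\| \le 8\eps$ for $j = 1,2$.
\end{proof}

\section{Real rank zero}\label{sec:rr0}
In this section we decide which of the two remaining values the real rank takes. Our main
result is the following.

\begin{thm}\label{thm:rr0}
Let $X$ be a space with property~A. The following are equivalent:
\begin{itemize}
\item[(i)] $\Cu(X)$ has real rank zero.
\item[(ii)] $\Cu(X)$ is $K_0$-liftable.
\item[(iii)] For every $Y \subseteq X$, the map $K_1(\Cu(Y)) \to K_1(\Cu(X))$ is
    injective.
\end{itemize}
If these conditions fail, then $\Cu(X)$ has real rank one. The implications
\textup{(i)}$\Rightarrow$\textup{(ii)}$\Rightarrow$\textup{(iii)} hold without
property~A.
\end{thm}

We prepare for the proof with two lemmas. The first uses~(iii) to find an invertible
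perturbation, at the price of adding copies of a neighbourhood of $Y$ to the space.

\begin{lemma}\label{lem:stable}
Let $X$ satisfy condition~\textup{(iii)} of Theorem~\ref{thm:rr0}. Let $Y \subseteq X$
and $\eps,T > 0$, and let $k \in \Cu(X \setminus Y)$ be a self-adjoint element such that
$\|k\xi\| \ge \eps\|\xi\|$ for all $\xi \in \ell^2(X \setminus N_T(Y))$. Then there are
$m$, $\rho$ and an invertible self-adjoint element
\[
t \in \Cu\big(X \cup (N_\rho(Y) \times \{2,\dots,m\})\big)
\]
such that $\|t - k\| \le 2\eps$.
\end{lemma}
\begin{proof}
Let $A := \Cu(X)$, and regard $k$ as an element of $A$ with $k1_Y = 0$. Let $f(\lambda)
:= \max\{\eps - |\lambda|, 0\}$ and $B := \overline{f(k)Af(k)}$. The image of $k^2$ in
$A/I_Y$ is at least $\eps^2$, so $f(k) \in I_Y$. Also $f(k)1_Y = \eps 1_Y$. Hence $\Cu(Y)
\subseteq B \subseteq I_Y$, and both inclusions induce isomorphisms in $K$-theory. By
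(iii), the map $K_1(B) \to K_1(A)$ is injective.

The algebra $B$ is an ideal of $D := B + C^*(1,k)$, and it contains $\phi(k)$ for every
continuous $\phi$ that vanishes outside $(-\eps,\eps)$. Let $g$ be the continuous
function that is $0$ on $(-\infty,-\eps]$, is $1$ on $[\eps,\infty)$, and is affine in
between. Then $g(k)$ maps to a projection $p \in D/B$. The exponential map $K_0(D/B) \to
K_1(B)$ sends $[p]$, up to sign, to $[\exp(2\pi i g(k))]$. This class vanishes in
$K_1(A)$, and therefore in $K_1(B)$. So $[p]$ lifts to $K_0(D)$.

It follows that for some diagonal scalar projection $p_0$, the projection $p \oplus p_0$
is conjugate, by a unitary in the identity component of some $U(M_m(D/B))$, to the image
of a projection in $M_m(D)$. Such a unitary lifts. So there is a projection $q \in
M_m(D)$ with
\[
q - (g(k) \oplus p_0) \in M_m(B).
\]

Let $k' := k - \eps(2g(k) - 1)$. This is a function of $k$ that vanishes on
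$[-\eps,\eps]$, so $k'B = Bk' = 0$. Moreover $k'(2g(k) - 1) = |k'|$. Hence the
self-adjoint element $t_0 := (k' \oplus 0) + \eps(2q - 1)$ satisfies
\[
t_0(2q - 1) = (|k'| \oplus 0) + \eps.
\]
So $t_0$ is invertible, and $\|t_0 - (k \oplus 0)\| \le \|k' - k\| + \eps \le 2\eps$.

Finally, $t_0 - \big(k \oplus \eps(2p_0 - 1)\big)$ belongs to $M_m(I_Y)$. So the
projections $P_\rho := 1 \oplus 1_{N_\rho(Y)} \oplus \dots \oplus 1_{N_\rho(Y)}$ satisfy
$\|[P_\rho,t_0]\| \to 0$ as $\rho \to \infty$. For large $\rho$, the element $t := P_\rho
t_0 P_\rho$ is therefore invertible in $P_\rho M_m(A)P_\rho$.
\end{proof}

The second lemma removes the added copies. The use of Schur complements goes back to
Brown and Pedersen's treatment of corners and matrix algebras in \cite{BP}.

\begin{lemma}\label{lem:cancel}
Let $X$ have property~A. Let $X_0,Y,Z \subseteq X$ be sets such that $X_0$ is disjoint
from $Y \cup Z$ and $Z \subseteq N_T(Y)$ for some $T$. Let $k \in \Cu(X_0)$ be
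self-adjoint, and let $\delta > 0$. If there is an invertible self-adjoint $t \in \Cu(X_0
\cup Z)$ with $\|t - k\| < \delta$, then there is an invertible self-adjoint $t' \in
\Cu(X_0 \cup Y)$ with $\|t' - k\| < \delta$.
\end{lemma}
\begin{proof}
Choose $\eta > 0$ such that every $g \in \Cu(X_0 \cup Z)$ with $\|g - t^{-1}\| \le 2\eta$
is invertible and satisfies $\|g^{-1} - k\| < \delta$. Choose a self-adjoint $g_0 \in
\Cu(X_0 \cup Z)$, of finite propagation $R$, with $\|g_0 - t^{-1}\| \le \eta$. Take $W$,
$\Cc$ and $\iota$ from Lemma~\ref{lem:walls}, and put $e := 1_{Z \setminus W}$ and $e' :=
1_{X_0 \cup W}$.

We have $eg_0e \in F_\Cc$. Let $z \in F_\Cc$ be the Borel function of $eg_0e$ that is
$\eta$ on $[0,\infty)$ and $-\eta$ on $(-\infty,0)$, and let $g := g_0 + z$. Then $g$ is
invertible, $\|g^{-1} - k\| < \delta$, and $ege$ is invertible in $F_\Cc$. Hence $t_1 :=
e'g^{-1}e'$ is invertible in $\Cu(X_0 \cup W)$, with inverse
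\[
e'ge' - e'ge(ege)^{-1}ege'.
\]
Since $e'ke' = k$, we have $\|t_1 - k\| < \delta$.

Extend $\iota$ by the identity on $X_0$. This gives a bijection $X_0 \cup W \to X_0 \cup
\iota(W)$ of bounded displacement, and so a partial isometry $v \in \Cu(X)$ with $vkv^* =
k$. The element $t' := vt_1v^* + \frac{\delta}{2}1_{Y \setminus \iota(W)}$ has the
required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rr0}]
Real rank zero passes to matrix algebras, and implies that projections lift from
quotients \cite[Theorems 2.10 and~3.14]{BP}. So (i) implies that $K_0(\Cu(X)) \to
K_0(\Cu(X)/I)$ is surjective for every ideal $I$, and the six-term sequence gives~(ii).
Taking $I = I_Y$ gives (ii)$\Rightarrow$(iii).

Suppose that (iii) holds. Fix a self-adjoint $h$ of finite propagation and $\eps > 0$,
and take $u$, $Y$, $T$ and $k$ from Lemma~\ref{lem:room}. Let $m$, $\rho$ and $t$ be as
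in Lemma~\ref{lem:stable}. We apply Lemma~\ref{lem:cancel} in the space $X \times
\{1,\dots,m\}$, with
\[
X_0 := X \setminus Y, \qquad Z := Y \cup (N_\rho(Y) \times \{2,\dots,m\}) \qquad\text{and}\qquad \delta := 3\eps.
\]
This yields an invertible self-adjoint $t' \in \Cu(X)$ with $\|t' - k\| < 3\eps$. Then
$\|ut'u^* - h\| < 7\eps$, and (i) follows. The statement about real rank one is now a
consequence of Theorem~\ref{thm:rr1}.
\end{proof}

\section{Spaces of low asymptotic dimension}\label{sec:low}
In this section we express condition~(iii) of Theorem~\ref{thm:rr0} in terms of the
geometry of $X$. In dimension one there is no obstruction.

\begin{thm}\label{thm:asdim1}
Let $X$ be a space with $\asdim X \le 1$. Then $\Cu(X)$ has real rank zero.
\end{thm}
\begin{proof}
We verify condition~(iii) by cutting a homotopy along a partition, as is done in
controlled $K$-theory \cite{Yu}. Fix $Y \subseteq X$ and a class in the kernel of
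$K_1(\Cu(Y)) \to K_1(\Cu(X))$. After replacing $X$ and $Y$ by their products with a
finite set, we may represent the class by a unitary $u_0 \in \Cu(Y)$ such that
\[
u := u_0 + 1_{X \setminus Y} = \exp(ih_1)\cdots\exp(ih_n)
\]
for some self-adjoint $h_j \in \Cu(X)$.

Let $\delta := 1/20$ and $M := 1 + \max_j\|h_j\|$. Choose a noncommutative polynomial $P$
such that $\|P(k) - \exp(ik_1)\cdots\exp(ik_n)\| < \delta$ for every tuple $k =
(k_1,\dots,k_n)$ of self-adjoint operators of norm at most $M$. Fix such a tuple, with
propagation at most $r$, for which $\|u - P(k)\| < 2\delta$, and let $L := r\deg P$.
Choose a partition $\Uu = \Uu_0 \cup \Uu_1$ of $X$ with each $\Uu_i$ uniformly bounded
and $4L$-disjoint. Define
\[
k_j' := \sum_{U \in \Uu} 1_U k_j 1_U, \qquad b := \exp(ik_1')\cdots\exp(ik_n') \in F_\Uu \qquad\text{and}\qquad w := b^*u.
\]

Let $W$ be the set of $x$ such that $B(x,L)$ meets more than one member of $\Uu$. For $x
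\notin W$ we have $P(k)\delta_x = P(k')\delta_x$. So $\|(w - 1)1_{X \setminus W}\| <
3\delta$, and since $w$ is unitary, also $\|1_{X \setminus W}(w - 1)\| < 3\delta$. In
addition, $\|w - P(k')^*P(k)\| < 4\delta$. Hence $w$ is within $10\delta = 1/2$ of
\[
w_0 := 1_{X \setminus W} + 1_W P(k')^*P(k)1_W.
\]
For $x \in W$, the ball $B(x,L)$ meets exactly one member of $\Uu_0$ and one member of
$\Uu_1$. Sorting the points of $W$ according to this pair partitions $W$ into a uniformly
bounded $2L$-disjoint family. Since $P(k')^*P(k)$ has propagation at most $2L$, it
follows that $w_0$ lies in a block algebra.

Let $Y'$ be the union of the members of $\Uu$ that meet $Y$. Then $1_{Y'}$ commutes with
$u$ and $b$, and hence with $w$. So in $\Cu(Y')$ we have $u1_{Y'} = (b1_{Y'})(w1_{Y'})$.
The first factor is a unitary in a block algebra. The second is a unitary within $1/2$ of
$1_{Y'}w_01_{Y'}$, which is therefore an invertible element of a block algebra. Thus
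$[u1_{Y'}] = 0$ in $K_1(\Cu(Y'))$. As $Y'$ lies in a bounded neighbourhood of $Y$, we
conclude that $[u_0] = 0$ in $K_1(\Cu(Y))$.
\end{proof}

For dimension two we need the uniformly finite homology of Block and Weinberger
\cite{BW}. A \emph{uniformly finite $n$-chain} in $X$ is a bounded function $X^{n+1} \to
\ZZ$ supported on tuples of uniformly bounded diameter. With the usual boundary map,
these chains form a complex, whose homology $\Huf_*(X)$ is invariant under coarse
equivalence.

The group $\Huf_1(X)$ is the first homology of the coarse groupoid of $X$. B\"onicke,
Dell'Aiera, Gabe and Willett \cite[Sections 4 and~5]{BDGW} construct a comparison map
\[
\mu_1 : \Huf_1(X) \to K_1(\Cu(X)),
\]
and use the spectral sequence of Proietti and Yamashita \cite{PY} to prove that $\mu_1$
is an isomorphism when $\asdim X \le 2$. The map is obtained by regarding the
characteristic function of a compact open bisection as a partial isometry, so it commutes
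with inclusions of open subgroupoids, and in particular with inclusions of subspaces.
This lets us argue as in \cite[Section~4]{PSS}.

\begin{thm}\label{thm:homology}
Let $X$ be a space with $\asdim X \le 2$. The following are equivalent:
\begin{itemize}
\item[(i)] $\Cu(X)$ has real rank zero.
\item[(ii)] The map $\Huf_1(Y) \to \Huf_1(X)$ is injective for every $Y \subseteq X$.
\item[(iii)] Whenever the boundary of a uniformly finite $2$-chain in $X$ is supported
    in a set $Y$, it is also the boundary of a uniformly finite $2$-chain in
    $N_\rho(Y)$ for some $\rho$.
\end{itemize}
\end{thm}
\begin{proof}
Every $Y \subseteq X$ has asymptotic dimension at most two. So $\mu_1$ identifies the map
in~(ii) with $K_1(\Cu(Y)) \to K_1(\Cu(X))$, and Theorem~\ref{thm:rr0} gives
(i)$\Leftrightarrow$(ii). Conditions (ii) and~(iii) are equivalent because $\Huf_1(Y) \to
\Huf_1(N_\rho(Y))$ is an isomorphism for every $\rho$.
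\end{proof}

The next result recovers the obstruction found for $\ZZ^2$ in \cite{LW}, and shows that
for hyperbolic groups a plane is the only obstruction.

\begin{cor}\label{cor:hyperbolic}
\begin{itemize}
\item[(1)] If the Euclidean plane or the hyperbolic plane embeds coarsely in a space $X$,
    then $\Cu(X)$ does not have real rank zero.
\item[(2)] Let $G$ be a hyperbolic group. Then $\Cu(G)$ has real rank zero if $G$ is
    virtually free, and has real rank one otherwise.
\end{itemize}
\end{cor}
\begin{proof}
Real rank zero passes to corners \cite{BP}, and condition~(ii) of
Theorem~\ref{thm:homology} is invariant under coarse equivalence. So for~(1) we may
assume that $X$ is the vertex set of the tiling of the plane by squares, or by regular
right-angled pentagons. Let $Y \cong \ZZ$ be the set of vertices on a geodesic line of
the tiling. Triangulate the tiles on one side of the line and add up the oriented
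triangles. This is a uniformly finite $2$-chain whose boundary $z$ runs once along the
line. The functional
\[
c \mapsto \sum_{x \le 0 < y}\big(c(x,y) - c(y,x)\big)
\]
on uniformly finite $1$-chains in $Y$ vanishes on boundaries, and takes the value $\pm 1$
at $z$. So $\Huf_1(Y) \to \Huf_1(X)$ is not injective.

For~(2), virtually free groups have asymptotic dimension at most one, so
Theorem~\ref{thm:asdim1} applies to them. Every other hyperbolic group contains a
quasi-isometrically embedded hyperbolic plane \cite{BK} and has finite asymptotic
dimension \cite{Roe}. So (1) and Theorem~\ref{thm:rr1} show that the real rank is one.
\end{proof}

\section{Examples}\label{sec:examples}
We end with two examples. The first records what our results say about some familiar
groups. The second shows that asymptotic dimension does not determine the real rank.

\begin{eg}
For a countable group $G$ we have $\Cu(G) \cong \ell^\infty(G) \rtimes_r G$. By
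Theorem~\ref{thm:asdim1}, this algebra has real rank zero when $G$ is $\ZZ$ or a finitely
generated free group. The same holds for the lamplighter group $(\ZZ/2) \wr \ZZ$, which
has asymptotic dimension one \cite{Gen}. By Theorem~\ref{thm:rr1} and
Corollary~\ref{cor:hyperbolic}, the real rank is exactly one for closed surface groups of
positive genus, and for every exact group that contains $\ZZ^2$. In particular it is one
for $\ZZ^n$, for every $n \ge 2$.
\end{eg}

\begin{eg}\label{eg:pontryagin}
There is a connected graph $X$ of degree four such that $\asdim X = 2$ and $\Cu(X)$ has
real rank zero. It is a large-scale version of a Pontryagin surface; see \cite{Dra} for
the role of such constructions in asymptotic dimension theory.

For $j \ge 1$, let $\ell_j := (j+4)!$. By a \emph{$j$-square} we mean a square of the
grid in $\RR^2$ with vertex set $\ell_j\ZZ^2$. The \emph{slits of level $j$} are the
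segments
\[
[a + \ell_j,\, a + 4\ell_j] \times \{b + \ell_j\}, \qquad (a,b) \in \ell_{j+1}\ZZ^2.
\]
Each $(j+1)$-square has one slit of level $j$ in its interior, and slits of higher level
run along edges of $(j+1)$-squares. So the slits are disjoint.

Let $S_j$ be the surface obtained by cutting the plane along every slit of level at least
$j$, and gluing the two sides of each slit back together by the isometry that reverses
it. Each such gluing inserts a cross-cap. Thus $S_j$ is tiled edge to edge by flat
$j$-squares, with four or eight at each vertex, and each $(j+1)$-square is a M\"obius
band in $S_j$.

Let $X$ be the set of unit squares of the integer grid. Let $d_j$ be the graph metric on
$X$ in which two squares are adjacent when they share an edge in $S_j$. Up to absolute
multiplicative constants, $d_j$ is the distance in $S_j$ between centres. We give $X$ the
metric $d_1$. Let $j \ge 2$. Two squares that are adjacent for only one of $d_1$ and
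$d_j$ border a common slit of level less than $j$, and so lie in a common $j$-square.
Hence
\begin{equation}\label{eq:metrics}
d_j \le 4\ell_{j-1}d_1 \qquad\text{and}\qquad d_1 \le \ell_j^2 d_j.
\end{equation}

We first show that $\asdim X \le 2$. Partition $S_j$ into three families, consisting of
neighbourhoods of the vertices of the $j$-squares, neighbourhoods of the remaining parts
of their edges, and the remaining parts of their interiors. With widths $\ell_j/4$ and
$\ell_j/8$, the families are uniformly bounded and $(\ell_j/10)$-disjoint. By
\eqref{eq:metrics}, the corresponding families in $(X,d_1)$ are uniformly bounded, and
are separated by a fixed multiple of $\ell_j/\ell_{j-1} = j + 4$.

Next we show that $\asdim X \ge 2$, by a version modulo two of the Hex lemma. Suppose
that $X$ is partitioned by two uniformly bounded $4$-disjoint families. Let $Q \subseteq
S_1$ be a $j$-square, and let $Q_1,Q_2 \subseteq Q$ be the unions of the closed unit
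squares of $Q$ belonging to the two families. Unit squares with a common vertex in $S_1$
are at $d_1$-distance at most $4$. So the number of unit squares in a component of $Q_1$
or $Q_2$ is bounded independently of $j$. Unit squares of $Q$ with a common vertex are at
Euclidean distance at most $4\ell_{j-1}$. So for large $j$, no component of $Q_1$ or
$Q_2$ meets two opposite sides of $Q$.

By Urysohn's lemma there are then continuous functions $f_1,f_2 : Q \to [-1,1]$ with
$|f_i| = 1$ on $Q_i$, such that $f_1$ is $-1$ and $1$ on the left and right sides, and
$f_2$ is $-1$ and $1$ on the bottom and top. The map $(f_1,f_2)$ takes values in $\RR^2
\setminus \{0\}$ and has winding number $\pm 1$ on $\partial Q$. But $\partial Q$ is a
boundary modulo two in $Q$, so this winding number is even, a contradiction.

Finally we verify condition~(iii) of Theorem~\ref{thm:homology}. Let $c$ be a uniformly
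finite $2$-chain, supported on triples of $d_1$-diameter at most $r$, with $\partial c$
supported in $Y$. Fix a large $j$, and give $S_j$ its cell structure by unit squares.
Choose a corner of each $x \in X$. For $x,y \in X$, let $\gamma(x,y)$ be a shortest edge
path in $S_j$ between the chosen corners, and extend $\gamma$ linearly to $1$-chains.

If $(x,y,z)$ is in the support of $c$, then by \eqref{eq:metrics} the loop $\gamma(x,y) +
\gamma(y,z) - \gamma(x,z)$ has length at most a fixed multiple of $r\ell_{j-1}$. We take
$j$ so large that this is less than $\ell_j$. The loop then lies in the open star of a
vertex of the tiling by $j$-squares, which is contractible. So it bounds a cellular chain
in the closed star. There are finitely many such configurations up to isomorphism, so we
can choose these chains with uniformly bounded coefficients. Adding them with the
coefficients of $c$, we obtain a bounded cellular $2$-chain $c'$ with $\partial c' =
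\gamma(\partial c)$.

Let $Q$ be a $(j+1)$-square with no edge of $\partial c'$ in its interior. The
restriction of $c'$ to $Q$ is a relative cycle of $(Q,\partial Q)$. Since $Q$ is a
M\"obius band, $H_2(Q,\partial Q;\ZZ) = 0$, and as there are no $3$-cells, $c'$ vanishes
on $Q$. Hence $c'$ is supported within a bounded distance of $Y$.

Now triangulate the unit squares, and replace each vertex by a unit square containing it.
By \eqref{eq:metrics}, this turns $c'$ into a uniformly finite $2$-chain in a bounded
neighbourhood of $Y$. Its boundary is homologous to $\partial c$ in a bounded
neighbourhood of $Y$, as we see by coning each path $\gamma(x,y)$ to $x$. So $\partial c$
is a boundary in some $N_\rho(Y)$, and Theorem~\ref{thm:homology} shows that $\Cu(X)$ has
real rank zero.
\end{eg}

\end{document}
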